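\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\def\Id{\mathrm{Id}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\RD{\mathbf{RD}}
\def\US{\mathbf{US}}
\def\bm{\mathbf{m}}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\begin{document}

\title[A Criterion for Differentiable Linearization]
{A Necessary and Sufficient Condition for Differentiable Linearization of Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the hyperbolic linear systems in $\R^d$ or in a Hilbert space, autonomous or not, such that for every $\alpha>0$ every $C^{1,\alpha}$ perturbation is linearized by a map $x+O(\|x\|^{1+\varrho})$ with $\varrho>0$. The condition is linear, is tested on one solution at a time, and is not determined by the spectrum. When it holds, the conjugacy and its inverse are also H\"older continuous. It holds for all hyperbolic normal operators and for damped wave equations, so these need no spectral gap, spectral bound or non-resonance condition. For nonautonomous equations in Banach spaces we also find the exact spectral threshold and the optimal exponent $\varrho$.
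\end{abstract}

\maketitle

{\footnotesize\sc Keywords:} Differentiable linearization; nonautonomous equation; nonuniform dichotomy; normal operator; spectral bound.

{\footnotesize\sc MSC (2020):} 37C15; 37C60; 34D09.

\section{Introduction}

The linearization problem asks whether a change of variables can turn a dynamical system into its linear part near an equilibrium, and how regular this change can be. At a hyperbolic fixed point a homeomorphism always exists, by the theorem of Grobman (\cite{Gro}) and Hartman (\cite{Har1}), which Palis (\cite{Palis}) and Pugh (\cite{Pugh}) carried over to Banach spaces. Sternberg (\cite{Ste}) and Belitskii (\cite{Bel}) obtained smooth conjugacies under non-resonance conditions, and an example of Hartman (\cite{Har2}) shows that resonances can rule out a $C^1$ conjugacy.

Differentiability at the fixed point survives resonances, and it is enough to preserve the directions and rates at which orbits approach that point. It was asserted by van Strien (\cite{vS}), together with H\"older continuity, but Rayskin (\cite{Ray}) found a flaw in the argument. Guysinsky, Hasselblatt and Rayskin (\cite{GHR}) proved differentiability for $C^\infty$ maps of $\R^d$. Zhang, Lu and Zhang (\cite{ZLZ}) proved it for $C^{1,\alpha}$ maps, in the form
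\begin{equation}\label{tan}
H(x)=x+O(\|x\|^{1+\varrho})\quad\text{for some }\varrho>0,
\end{equation}
and showed that $C^1$ is not enough. Dragi\v cevi\'c, Zhang and Zhang (\cite{DZZ}) obtained \eqref{tan} and H\"older continuity simultaneously. They worked with the equation
\begin{equation}\label{NL}
x'=A(t)x+f(t,x),
\end{equation}
whose linear part
\begin{equation}\label{LIN}
x'=A(t)x
\end{equation}
has a nonuniform strong exponential dichotomy. The topological theory for \eqref{NL} begins with Palmer (\cite{Palmer}); see \cite{BDZ} for more general dichotomies.

For nonautonomous equations and in infinite dimensions, these differentiability results require a narrow spectrum. Suppose the exponential rates fill disjoint intervals $\pm[\lambda_i,\Lambda_i]$. The hypothesis of \cite{ZLZ}, and of \cite{DZZ} with $\alpha=1$, is $\Lambda_i-\lambda_i<\alpha\lambda_*$, where $\lambda_*$ is the slowest rate of the same sign. As reported in \cite{LXZZ}, a preprint of Lu, Xia and Zhang weakens this, for diffeomorphisms of Banach spaces, to
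\begin{equation}\label{band}
\Lambda_i<(1+\alpha)\lambda_i\quad\text{for all }i,
\end{equation}
and an example of Rodrigues and Sol\`a-Morales (cf.\ \cite{RS}) shows that \eqref{band} is almost sharp. This leaves open which linear systems actually have the property. In particular, these results do not apply to a self-adjoint operator with a wide band of continuous spectrum.

In this paper we answer this question in $\R^d$ and in Hilbert spaces. Theorem~\ref{main} states that all $C^{1,\alpha}$ perturbations, for all $\alpha>0$, admit conjugacies of the form \eqref{tan} if and only if \eqref{LIN} has a \emph{relative dichotomy}. This means that, along each solution $y$, every vector of size $\|y\|^{1+\alpha}$ is the sum of a vector that stays of size $\|y\|^{1+\varrho}$ in the past and a vector that does so in the future. The conjugacies can then be taken H\"older, with H\"older inverses. Theorem~\ref{normal} shows that for normal operators, and for damped wave equations, hyperbolicity alone suffices and every $\varrho<\alpha$ is attained. Theorem~\ref{spec} extends \eqref{band} to nonautonomous equations, proves that it is exactly the right condition if only the spectrum is known, and computes the best $\varrho$.

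We use no invariant foliations. The conjugacy is given by forward and backward integrals, as in the work of Perron (\cite{Per}) and Palmer. The idea of cutting a nonlinearity into parts that are integrated in opposite directions goes back to Sternberg and Belitskii. The new ingredient is that the cut depends on the history of the solution. The main difficulty is to make it depend continuously on the solution, since nearby solutions can have very different futures. We overcome this by showing that among all solutions with a given past there is one that decays essentially fastest.

The results have the following limits. The conjugacies are local. We do not optimize their H\"older exponent, and we do not recover the explicit range of exponents in \cite{DZZ}. For one fixed $\alpha$, or outside Hilbert spaces, we do not characterize individual systems.

Section 2 introduces the linear conditions. Section 3 states the main theorem and proves it, assuming one lemma whose proof occupies Section 4. Section 5 treats the spectral threshold in Banach spaces.

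\section{Dichotomies and spectrum}

Let $X\neq\{0\}$ be a real Banach space and let $\T=\R$ or $\T=\Z$. Intervals are subsets of $\T$, and $\int_s^t$ is the integral over $[s,t)$ for Lebesgue or counting measure. Equation \eqref{LIN} stands for a strongly continuous evolution family $T(t,s)$, $t,s\in\T$, of invertible bounded operators. A solution of \eqref{NL} is a continuous function with
\[
x(t)=T(t,s)x(s)+\int_s^tT(t,r)f(r,x(r))\,dr\quad\text{for }s\le t.
\]
For $\T=\Z$ this reads $x_{n+1}=T(n+1,n)(x_n+f(n,x_n))$. The letter $C$ denotes constants that do not depend on times or on solutions.

Fix norms $\|\cdot\|_t$, each equivalent to the norm of $X$. Throughout, \eqref{LIN} has a \emph{strong exponential dichotomy} with respect to these norms:
\begin{description}
\item[(D1)] there are projections $P(t)$ with $T(t,s)P(s)=P(t)T(t,s)$;
\item[(D2)] there are $M\ge1$ and $0<\lambda\le L$ such that
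\begin{align*}
\|T(t,s)P(s)x\|_t&\le Me^{-\lambda(t-s)}\|x\|_s&&\text{for }t\ge s,\\
\|T(t,s)(\Id-P(s))x\|_t&\le Me^{-\lambda(s-t)}\|x\|_s&&\text{for }t\le s,\\
\|T(t,s)x\|_t&\le Me^{L|t-s|}\|x\|_s&&\text{for all }t,s.
\end{align*}
\end{description}
A nonuniform strong exponential dichotomy is the case
\begin{equation}\label{nonu}
\|x\|\le\|x\|_t\le Ce^{\epsilon|t|}\|x\|;
\end{equation}
see \cite[Lemma 1]{DZZ}. We call the norms \emph{Hilbertian} if they are equivalent to inner product norms, uniformly in $t$. This is automatic in $\R^d$, by John's ellipsoid theorem. In the \emph{autonomous} case, $T(t,s)$ depends only on $t-s$ and the norms do not depend on $t$.

Put $P=P(0)$, $P'=\Id-P$, $X^s=PX$ and $X^u=P'X$.

\begin{lemma}\label{norms}
There are norms $|v|_t$, equivalent to $\|T(t,0)v\|_t$ uniformly in $t$, such that $|v|_t=\max\{|Pv|_t,|P'v|_t\}$ and, for $t\ge s$,
\begin{equation}\label{mono}
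\begin{aligned}
e^{-L(t-s)}|Pv|_s&\le|Pv|_t\le e^{-\lambda(t-s)}|Pv|_s,\\
e^{\lambda(t-s)}|P'v|_s&\le|P'v|_t\le e^{L(t-s)}|P'v|_s.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(\tau)=\min\{e^{\lambda\tau},e^{L\tau}\}$. Put $|v|_t=\sup_s\gamma(s-t)\|T(s,0)v\|_s$ on $X^s$, and use $\gamma(t-s)$ on $X^u$. Equivalence follows from (D2). The slopes of $\log\gamma$ lie in $[\lambda,L]$, which gives \eqref{mono}.
\end{proof}

In proofs we use the \emph{moving frame} $v=T(0,t)x$ and the norms $|\cdot|_t$. In this frame the solutions of \eqref{LIN} are the constants $y\in X$, and \eqref{NL} becomes
\[
x(t)=x(s)+\int_s^tf(r,x(r))\,dr
\]
with a correspondingly transformed $f$. By \eqref{mono}, each set $\{t:|y|_t\le c\}$ is an interval.

Let $\alpha>0$ and $\varrho\ge0$. The central condition of this paper is the following.
\begin{description}
\item[$\RD(\alpha,\varrho)$] There is $C>0$ with this property. If $p\le r\le q$, if $y\neq0$ solves \eqref{LIN} with $\|y(t)\|_t\le1$ on $[p,q]$, and if $\|w\|_r\le\|y(r)\|_r^{1+\alpha}$, then $w=w_-+w_+$, where
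\begin{align*}
\|T(t,r)w_-\|_t&\le C\|y(t)\|_t^{1+\varrho}\quad\text{for }t\in[p,r],\\
\|T(t,r)w_+\|_t&\le C\|y(t)\|_t^{1+\varrho}\quad\text{for }t\in[r,q].
\end{align*}
\end{description}
We say that \eqref{LIN} has a \emph{relative dichotomy} if for every $\alpha>0$ there is $\varrho>0$ such that $\RD(\alpha,\varrho)$ holds.

By homogeneity, the bound $1$ on $y$ can be replaced by any constant, and the norms by uniformly equivalent ones. The condition gets weaker when $\alpha$ increases or $\varrho$ decreases. Taking $p=r=q$ shows that it forces $\varrho\le\alpha$.

For example, let $x_i'=-a_i(t)x_i$, $1\le i\le d$, where the $a_i$ are bounded, $a_1\ge c$ and $a_{i+1}-a_i\ge c>0$. Suppose the largest coordinate of $y(r)$ has index $i$. Put the coordinates $j>i$ of $w$ into $w_+$ and the others into $w_-$. This gives $\RD(\alpha,\varrho)$ whenever $\varrho\le\alpha$ and $\varrho\sup a_i\le c$ for all $i$. So such a system has a relative dichotomy, however wide its spectrum is.

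To construct conjugacies we need a splitting that is linear in $w$ and common to all solutions with a similar past. Let $1<\theta\le\sigma$. In the moving frame, the requirement on $X^s$ is as follows.
\begin{description}
\item[$\US(\sigma,\theta)$] For every $c\ge1$ there is $C>0$ with this property. Let $p\le r$, and let $Y\subset X^s\setminus\{0\}$ satisfy
\begin{equation}\label{alike}
|y|_p\le c,\qquad|y|_t\le c|y'|_t\qquad(y,y'\in Y,\ t\in[p,r]).
\end{equation}
Then there is a linear operator $Q$ on $X^s$ such that for all $y\in Y$ and $w\in X^s$,
\begin{equation}\label{US}
\begin{aligned}
|w-Qw|_t&\le C|y|_t^\theta|y|_r^{-\sigma}|w|_r&&\text{for }t\in[p,r],\\
|Qw|_t&\le C|y|_t^\theta|y|_r^{-\sigma}|w|_r&&\text{for }t\ge r.
\end{aligned}
\end{equation}
\end{description}
We say that $\US(\sigma,\theta)$ holds if this is true on $X^s$ and also, with time reversed, on $X^u$. The hypotheses of the next two lemmas are symmetric under time reversal, so we prove them only on $X^s$.

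\begin{lemma}\label{fast}
Let the norms be Hilbertian and let \eqref{LIN} have a relative dichotomy. If $\RD(\alpha_1,\varrho_1)$ holds, then $\US(1+\alpha_1,\theta)$ holds for every $\theta\in(1,1+\varrho_1)$.
\end{lemma}

\begin{proof}
Choose $\alpha_2>0$ with $\theta_1:=(1+\varrho_1)/(1+\alpha_2)>\theta$. Then $\RD(\alpha_2,0)$ holds. A splitting of a vector of $X^s$ can always be taken in $X^s$, by applying $P$.

Let $Y\neq\emptyset$ satisfy \eqref{alike}, fix $y_0\in Y$, and put
\begin{gather*}
\mu(t)=\inf_{y\in Y}|y|_t,\\
Y^*=\{y\in X^s:(2c)^{-1}|y_0|_t\le|y|_t\le2c|y_0|_t\text{ for }t\in[p,r]\}.
\end{gather*}
By \eqref{mono}, $\log\mu$ is $L$-Lipschitz and $\mu(t)\le ce^{-\lambda(t-p)}$ for $t\ge p$. For $q\ge r$ choose $y_q\in Y^*$ with $|y_q|_q\le2\inf_{Y^*}|y|_q$. This infimum is positive, and $|y_q|_t\le2c^2$ for $t\ge p$.

We claim that for some $\eta>0$ depending only on $c$,
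\begin{equation}\label{fastest}
\eta|y_q|_t^{1+\alpha_2}\le\mu(t)\quad\text{for }t\in[r,q].
\end{equation}
Otherwise $|y|_t<\eta|y_q|_t^{1+\alpha_2}$ for some $y\in Y$ and $t\in[r,q]$. Apply $\RD(\alpha_2,0)$ to the solution $y_q$ and the vector $y/\eta$, at time $t$. We get $y=g_-+g_+$ with
\[
|g_-|_s\le C\eta|y_q|_s\quad(s\in[p,t]),\qquad|g_+|_q\le C\eta|y_q|_q.
\]
If $\eta$ is small, the first bound gives $|g_-|_s\le(2c)^{-1}|y_0|_s$ on $[p,r]$, so $g_+=y-g_-\in Y^*$. The second gives $|g_+|_q<\frac12|y_q|_q$. This contradicts the choice of $y_q$ and proves \eqref{fastest}.

Now split $w\in X^s$ at time $r$ by $\RD(\alpha_1,\varrho_1)$, applied to $y_q$. On $[p,r]$ the functions $|y_q|_t$ and $\mu(t)$ are comparable, and on $[r,q]$ we have \eqref{fastest}. Hence
\begin{equation}\label{wpm}
|w_\pm|_t\le C\mu(t)^{\theta_1}\mu(r)^{-1-\alpha_1}|w|_r,
\end{equation}
on $[p,r]$ for $w_-$ and on $[r,q]$ for $w_+$. Taking a weak limit point as $q\to\infty$, we obtain a splitting for which the bound on $w_+$ holds on $[r,\infty)$.

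It remains to make the splitting linear. Let $[\cdot]_t$ be inner product norms uniformly equivalent to $|\cdot|_t$. Let $\mathcal E$ be the Hilbert space of pairs $(a,b)\in X^s\times X^s$ for which
\[
\|(a,b)\|^2=\sum_{0\le k\le r-p}\frac{[a]_{r-k}^2}{\mu(r-k)^{2\theta}}+\sum_{k\ge0}\frac{[b]_{r+k}^2}{\mu(r+k)^{2\theta}}<\infty.
\]
Since $\theta_1>\theta$ and $\mu$ decays exponentially, \eqref{wpm} gives
\[
\|(w_-,w_+)\|\le C\mu(r)^{-1-\alpha_1}|w|_r.
\]
So the bounded map $(a,b)\mapsto a+b$ is onto $X^s$. Its right inverse of minimal norm, $w\mapsto(w-Qw,Qw)$, is linear and obeys the same bound. Estimating each term by the whole sum gives \eqref{US} for $t-r\in\Z$. The other times follow from \eqref{mono}.
\end{proof}

A \emph{band splitting} is a decomposition $X=X_1\oplus\dots\oplus X_N$ whose projections $P_i$ are bounded in $|\cdot|_t$ uniformly in $t$, with the following property. Each $X_i$ lies in $X^s$ or $X^u$, and there are $0<\lambda_i\le\Lambda_i$ with
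\begin{equation}\label{rates}
C^{-1}e^{-\Lambda_i|t-s|}|v|_s\le|v|_t\le Ce^{-\lambda_i|t-s|}|v|_s\qquad(v\in X_i),
\end{equation}
for $t\ge s$ if $X_i\subset X^s$ and for $t\le s$ if $X_i\subset X^u$. The intervals $[\lambda_i,\Lambda_i]$ may touch or overlap. Call a pair $(i,j)$ \emph{critical} if $X_i$ and $X_j$ are both stable or both unstable and $\Lambda_j\ge(1+\alpha)\lambda_i$; the case $i=j$ is allowed. Put
\begin{equation}\label{rho}
\varrho^*=\min\Big(\{\alpha\}\cup\Big\{\frac{\lambda_j}{\Lambda_i}-1:(i,j)\text{ critical}\Big\}\Big).
\end{equation}

\begin{lemma}\label{bands}
If there is a band splitting and $1<\theta<1+\varrho^*$, then $\US(\sigma,\theta)$ holds for some $\sigma\in[\theta,1+\alpha)$.
\end{lemma}

\begin{proof}
Choose $\sigma\in[\theta,1+\alpha)$ so that $\Lambda_j\le\sigma\lambda_i$ for all non-critical pairs of the same type. Critical pairs satisfy $\lambda_j\ge\theta\Lambda_i$.

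Let $Y$ satisfy \eqref{alike}, let $y\in Y$, and let $P_iy$ be its largest component at time $r$. By \eqref{rates},
\[
\frac{C|y|_t}{|y|_r}\ge e^{\lambda_i(r-t)}\quad(t\le r),\qquad\frac{C|y|_t}{|y|_r}\ge e^{-\Lambda_i(t-r)}\quad(t\ge r).
\]
Let $w\in X_j\subset X^s$. If $(i,j)$ is not critical, then $|w|_t\le C(|y|_t/|y|_r)^\sigma|w|_r$ for $t\le r$. If it is critical, then $|w|_t\le C(|y|_t/|y|_r)^\theta|w|_r$ for $t\ge r$. Since $|y|_t\le c$ for $t\ge p$, there is a constant $C_0$ such that, for each $y$ and $j$,
\[
|w|_t\le C_0|y|_t^\theta|y|_r^{-\sigma}|w|_r\qquad(w\in X_j)
\]
holds either on all of $[p,r]$ or on all of $[r,\infty)$.

Fix $j$. If the first alternative holds for one $y\in Y$, then by \eqref{alike} it holds for all of them with a larger constant, and we put $Q=0$ on $X_j$. Otherwise the second holds for all $y\in Y$, and we put $Q=\Id$ on $X_j$.
\end{proof}

The \emph{dichotomy spectrum} $\Sigma$ is the set of $\tau\in\R$ for which $e^{-\tau(t-s)}T(t,s)$ has no strong exponential dichotomy with respect to $\|\cdot\|_t$. Suppose that it is a finite union of disjoint intervals $\pm[\lambda_i,\Lambda_i]$, as it always is in $\R^d$ (see \cite{SS,DZZ}). The dichotomy projections are unique, constant on each gap of $\Sigma$, and nested. Their differences therefore give, for each small $\epsilon>0$, a band splitting with intervals $[\lambda_i-\epsilon,\Lambda_i+\epsilon]$.

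\section{Differentiable and H\"older Linearization}

Let $B_t(\delta)=\{x:\|x\|_t\le\delta\}$. A continuous map $f\colon\T\times X\to X$ has \emph{order $\alpha$} if there are $K,r_0>0$ such that
\begin{description}
\item[(F1)] $f(t,0)=0$ for all $t$;
\item[(F2)] $\|f(t,x)-f(t,x')\|_t\le K\max\{\|x\|_t,\|x'\|_t\}^\alpha\|x-x'\|_t$ for all $t$ and all $x,x'\in B_t(r_0)$.
\end{description}
This includes \emph{$C^{1,\alpha}$ perturbations}: those for which $f(t,0)=0$, $D_xf(t,0)=0$, and $D_xf(t,\cdot)$ is $\alpha$-H\"older in the norm $\|\cdot\|_t$, uniformly in $t$.

A \emph{$\varrho$-linearization} of \eqref{NL} is a family of maps $H_t,G_t\colon B_t(\delta)\to X$ such that, with constants $\delta,\beta,C>0$ independent of $t$:
\begin{itemize}
\item[{\bf(A1)}] $\|H_t(x)-x\|_t\le C\|x\|_t^{1+\varrho}$, and likewise for $G_t$;
\item[{\bf(A2)}] $\|H_t(x)-H_t(x')\|_t\le C\|x-x'\|_t^\beta$, and likewise for $G_t$;
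\item[{\bf(A3)}] $H_t(G_t(x))=G_t(H_t(x))=x$ for $x\in B_t(\delta/2)$;
\item[{\bf(A4)}] if $x(t)\in B_t(\delta)$ solves \eqref{NL} on an interval, then $H_t(x(t))$ solves \eqref{LIN} there;
\item[{\bf(A5)}] if $y(t)\in B_t(\delta)$ solves \eqref{LIN} on an interval, then $G_t(y(t))$ solves \eqref{NL} there.
\end{itemize}

\begin{theorem}\label{main}
Let \eqref{LIN} have a strong exponential dichotomy with respect to Hilbertian norms. The following are equivalent.
\begin{enumerate}
\item[(a)] Equation \eqref{LIN} has a relative dichotomy.
\item[(b)] For every $\alpha>0$ there is $\varrho>0$ such that \eqref{NL} has a $\varrho$-linearization whenever $f$ has order $\alpha$.
\item[(c)] For every $\alpha\in(0,1]$ and every $C^{1,\alpha}$ perturbation, there are maps $H_t$, not necessarily continuous or injective, that satisfy {\bf(A4)}, and {\bf(A1)} for some $\varrho>0$.
\end{enumerate}
If \eqref{LIN} and $f$ are autonomous, the maps in {\rm(b)} can be taken independent of $t$. If \eqref{LIN} is autonomous and $\T=\Z$, it suffices to assume {\rm(c)} for autonomous $f$.
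\end{theorem}

The last sentence makes Theorem~\ref{main} a characterization of the hyperbolic operators on a Hilbert space for which the differentiable Hartman--Grobman theorem holds in the form \eqref{tan}.

To compare with \cite{DZZ}, assume \eqref{nonu}. Then (F2) follows from $\|D_xf(t,x)\|\le Be^{-\epsilon|t|}\|x\|^\alpha$, and (A1) gives
\[
\|H_t(x)-x\|\le Ce^{(1+\varrho)\epsilon|t|}\|x\|^{1+\varrho}\quad\text{for }\|x\|\le C^{-1}\delta e^{-\epsilon|t|}.
\]
In \cite{DZZ} the derivative $D_xf$ is Lipschitz with constant $Be^{-4\epsilon|t|}$, and the spectral bound is assumed.

The nonlinear part of the proof is the next lemma, which holds in every Banach space. We prove it in Section 4.

\begin{lemma}\label{key}
Suppose that $\US(\sigma,\theta)$ holds, that $f$ has order $\alpha$, and that $1<1+\varrho<\theta\le\sigma<1+\alpha$. Then \eqref{NL} has a $\varrho$-linearization. If \eqref{LIN} and $f$ are autonomous, it can be taken independent of $t$.
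\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a) and let $\alpha>0$. Choose $\varrho_1>0$ such that $\RD(\alpha/2,\varrho_1)$ holds. Lemmas~\ref{fast} and~\ref{key} give (b) with any $\varrho\in(0,\varrho_1)$. Clearly (b) implies (c).

Suppose that (a) fails. Then for some $\alpha\in(0,1]$ the condition $\RD(\alpha,1/n)$ fails for every $n\ge1$. We construct a perturbation violating (c), in the moving frame.

Fix $n$. For data $(p,r,q,y,w)$, let $\Theta$ be the infimum, over all splittings $w=w_-+w_+$, of
\begin{equation}\label{cost}
\max\Big\{\sup_{t\in[p,r]}\frac{|w_-|_t}{|y|_t^{1+1/n}},\ \sup_{t\in[r,q]}\frac{|w_+|_t}{|y|_t^{1+1/n}}\Big\}.
\end{equation}
It is homogeneous in $w$ and in $y$, and it is unbounded over the data allowed in $\RD(\alpha,1/n)$. So for any $a_n>0$, scaling gives data with
\[
|y|_t\le a_n\text{ on }[p,q],\qquad|w|_r\le|y|_r^{1+\alpha},\qquad\Theta=n.
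\]
Choose a splitting for which \eqref{cost} is at most $2n$. Let $\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Put
\[
x_n(t)=y-w_-+\zeta(t-r)w\quad\text{for }t\in[p,q+1].
\]
Fix a small $\eta>0$, independent of $n$. By \eqref{mono}, if $a_n$ is small enough, then
\[
|x_n(t)-y|_t\le Cn|y|_t^{1+1/n}\le\eta|y|_t.
\]

Let $[\cdot]_r\ge|\cdot|_r$ be a uniformly equivalent inner product norm. Let $b$ be a smooth function with $b(0)=1$ and $b=0$ on $[1,\infty)$. Define
\[
f_n(t,v)=\dot\zeta(t-r)\,b\Big(\frac{[v-x_n(t)]_r^2}{\eta^2|y|_r^2}\Big)w\quad\text{for }t\in[r,r+1],
\]
and $f_n=0$ at other times. For $\T=\Z$, the symbol $\dot\zeta$ means the indicator of $\{0\}$. Then $x_n$ solves the equation with nonlinearity $f_n$. The support of $f_n$ lies in the shell $C^{-1}|y|_r\le|v|_t\le C|y|_r$, and $\|D_v^jf_n\|\le C|y|_r^{1+\alpha-j}$ for $j=0,1,2$.

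Choose the $a_n$ successively, with $a_{n+1}$ much smaller than the minimum of $|x_n(t)|_t$ on $[p,q+1]$. Then the shells are disjoint, and $x_n$ avoids the support of $f_m$ for $m\ne n$. So $f=\sum f_n$ is a $C^{1,\alpha}$ perturbation, and every $x_n$ solves \eqref{NL}.

Suppose that maps $H_t$ as in (c) exist. For large $n$, the vector $y'=H_t(x_n(t))$ is defined and independent of $t$, and $|x_n(t)-y'|_t\le C|y|_t^{1+1/n}$ with $C$ independent of $n$. The splitting
\[
w=(y'-x_n(r))+(x_n(r+1)-y')
\]
and \eqref{mono} then give $n=\Theta\le C$, which is absurd. Thus (c) implies (a).

Finally, let \eqref{LIN} be autonomous and $\T=\Z$. In the original frame, the norm of Lemma~\ref{norms} does not depend on time, and we let the bump $f_n(r,\cdot)$ act at all times. Applying \eqref{mono} to the larger component of $y(r)$ gives $|y(t)-y(r)|\ge(1-e^{-\lambda})|y(r)|$ for $t\neq r$. So, if $\eta$ is small, $x_n$ meets the bump only at time $r$. The argument above now applies to an autonomous $f$.
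\end{proof}

We turn to the autonomous case. Call \eqref{LIN} \emph{finely split} if, for every $\epsilon>0$, it has a band splitting with $\Lambda_i\le(1+\epsilon)\lambda_i$ for all $i$.

\begin{theorem}\label{normal}
Let \eqref{LIN} be autonomous and finely split, and let $f$ be autonomous of order $\alpha$. For every $\varrho\in(0,\alpha)$ there is a local conjugacy $H$ between \eqref{NL} and \eqref{LIN} such that $H$ and $H^{-1}$ are H\"older continuous and
\[
H^{\pm1}(x)=x+O(\|x\|^{1+\varrho}).
\]
The following linear systems are finely split:
\begin{enumerate}
\item[(i)] hyperbolic linear flows and automorphisms of $\R^d$;
\item[(ii)] $x\mapsto Ax$, where $A$ is an invertible normal operator on a Hilbert space with no spectrum on the unit circle;
\item[(iii)] $\phi_{tt}+2\gamma\phi_t+B\phi=0$ in its energy space, where $\gamma>0$ and $B$ is self-adjoint and bounded below, with $0$ outside its spectrum.
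\end{enumerate}
\end{theorem}

\begin{proof}
A critical pair satisfies $\lambda_j/\Lambda_i\ge(1+\alpha)(1+\epsilon)^{-2}$. Hence $\varrho^*\to\alpha$ as $\epsilon\to0$, and Lemmas~\ref{bands} and~\ref{key} give the conjugacy.

For (i), group the generalized eigenspaces by their exponential rates. For (ii), cut the spectrum of $(A^*A)^{1/2}$ into short intervals. The corresponding spectral projections commute with $A$ and give \eqref{rates}.

For (iii), let $\epsilon$ be small. The function $\psi=e^{\gamma t}\phi$ satisfies $\psi_{tt}+(B-\gamma^2)\psi=0$. On the spectral subspace where $B\ge\gamma^2-\epsilon^2$, the sine and cosine formulas bound its propagator by $C(1+|t|)e^{\epsilon|t|}$. So this subspace is a band with interval $[\gamma-2\epsilon,\gamma+2\epsilon]$. On the complementary subspace, $B$ is bounded and $(\gamma^2-B)^{1/2}\ge\epsilon$. There the generator is similar to the bounded, invertible, self-adjoint operator $\operatorname{diag}(-\gamma\pm(\gamma^2-B)^{1/2})$, which we cut as in (ii).
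\end{proof}

For instance, consider $\phi_{tt}+2\gamma\phi_t-\Delta\phi+\phi=\phi^3$ in $H^1(\R^3)\times L^2(\R^3)$. The nonlinearity has order $2$, so the flow is linearized near $0$ by a map $x+O(\|x\|^{3-\epsilon})$. For $\gamma>1$ the rates fill the interval with endpoints $\gamma\pm\sqrt{\gamma^2-1}$, so \eqref{band} fails when $\gamma$ is large.

In $\R^d$, Theorem~\ref{normal} gives $H(x)=x+O(\|x\|^{2-\epsilon})$ for $C^{1,1}$ systems. The $\epsilon$ cannot be dropped. Indeed, the solution $(e^{-t},te^{-2t})$ of $x_1'=-x_1$, $x_2'=-2x_2+x_1^2$ is not within $O(e^{-2t})$ of any solution of the linear part.

\section{Proof of Lemma \ref{key}}

We work in the moving frame. Replace $f$ by $\eta^{-1}b(|v|_t)f(t,\eta v)$, where $b$ is Lipschitz, $b=1$ on $[0,\frac12]$ and $b=0$ on $[1,\infty)$. Taking $\eta$ small, we may assume that $f(t,v)=0$ for $|v|_t\ge1$ and that
\begin{equation}\label{small}
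|f(t,v)-f(t,v')|_t\le K\min\{1,\max\{|v|_t,|v'|_t\}\}^\alpha|v-v'|_t,
\end{equation}
with $K\le\frac12$ as small as we wish. No constant $C$ below depends on $K$. Put
\begin{gather*}
L_1=L+1,\qquad R=16e^{L_1},\\
\epsilon=\min\Big\{\theta-1-\varrho,\frac{1+\alpha-\sigma}2\Big\},\qquad\kappa=\min\Big\{1,\frac{\lambda\epsilon}2\Big\}.
\end{gather*}
Solutions exist uniquely on $\T$, and Gronwall's inequality gives
\begin{equation}\label{gron}
|x(t)-x'(t)|_t\le e^{L_1|t-s|}|x(s)-x'(s)|_s\quad\text{for all }t,s.
\end{equation}

For a solution $x$ and $c\ge2$, the set $\{t:|x(t)|_t\le c\}$ is an interval. Otherwise it has a bounded gap $(p,q)$, and $x$ equals a constant $y$ on $(p,q]$. Then $|y|_q\le c$. Also $|y|_p\le c$: either $y=x(p)$, or $\T=\Z$, $|x(p)|_p\le1$ and $|y|_p\le1+K$. By \eqref{mono}, $|y|_t\le c$ on the gap, a contradiction.

\medskip\noindent{\bf Step 1. A countable family of splittings.}
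Let $\bm=(m_k)_{k\ge0}$ be a finitely supported sequence of nonnegative integers. Let $Y(r,\bm)$ be the set of $y\in X^s\setminus\{0\}$ such that
\[
|y|_r\le3R,\qquad\big|\log^+(1/|y|_{r-k})-m_k\big|\le4\quad\text{for all }k\ge0.
\]
We claim that one operator $Q^s(r,\bm)$ satisfies \eqref{US} for all $y\in Y(r,\bm)$, with a constant independent of $r$ and $\bm$. Here the first inequality of \eqref{US} is required for all $t\le r$ with $|y|_t\le3R$.

Write $Y=Y(r,\bm)$, assumed nonempty, and $\langle y\rangle_t=\min\{|y|_t,1\}$. By \eqref{mono} there is a fixed $c\ge3R$ such that $\langle y'\rangle_t\le c\langle y\rangle_t$ for $y,y'\in Y$ and $t\le r$. Choose an integer $n$ with $c^2e^{-\lambda n}<1$, and let $c_1=ce^{Ln}$. If $|y|_t\le c$ for some $y\in Y$ and $t\le r$, then every $y'\in Y$ has norm at most $c$ at time $\min\{r,t+n\}$. Hence $|y'|_t\le c_1$. The infimum $p$ of all such $t$ is therefore finite, and \eqref{alike} holds with the constant $cc_1$. The claim now follows from $\US(\sigma,\theta)$.

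We can take $Q^s(r,\bm)$ strongly measurable in $r$. In the autonomous case, put $Q^s(r,\bm)=T(0,r)Q^s(0,\bm)T(r,0)$. In general, apply the preceding argument at each integer time $j$ to $\bigcup_{r\in[j,j+1)}Y(r,\bm)$, with a larger $c$. By \eqref{mono}, the resulting operator serves for all $r\in[j,j+1)$.

Reversing time gives operators $Q^u(r,\bm)$ on $X^u$. For $\nu=(s,\bm)$ and $\nu=(u,\bm)$, define
\begin{gather*}
S_{(s,\bm)}(r)=Q^s(r,\bm)P,\qquad S_{(u,\bm)}(r)=\Id-Q^u(r,\bm)P',\\
\Gamma_\nu(t,r)=\begin{cases}S_\nu(r),&r<t,\\S_\nu(r)-\Id,&r\ge t.\end{cases}
\end{gather*}

\medskip\noindent{\bf Step 2. The Green operator of a path.}
Let $J$ be a closed interval, let $x\colon J\to X\setminus\{0\}$ be continuous, and write $u(t)=|x(t)|_t$. Call $x$ \emph{admissible} if $u\le2R$, if $u\ge1$ at each finite endpoint of $J$, and if every compact interval $I\subset J$ has a \emph{shadow}, that is, a vector $y$ with
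\[
|x(t)-y|_t\le\tfrac14|y|_t\quad\text{for }t\in I.
\]
For such a path put $\chi^s(r)=(2|Px(r)|_r/u(r)-1)^+$ and $\chi^u=1-\chi^s$. If $\chi^s(r)\neq0$, then $|Px(r)|_r>u(r)/2$. If $\chi^u(r)\neq0$, then $|P'x(r)|_r=u(r)$.

Suppose that $\chi^s(r)\neq0$, and let $y$ be a shadow on an interval $I\ni r$. Then $|Py|_r\ge\frac18|y|_r$, and by \eqref{mono} this persists at earlier times. Therefore
\begin{equation}\label{past}
\tfrac1{10}u(t)\le|Py|_t\le\tfrac43u(t),\qquad u(r)\le14e^{-\lambda(r-t)}u(t)
\end{equation}
for $t\in I$ with $t\le r$. Since $I$ is arbitrary, the second inequality holds for all $t\le r$ in $J$. In particular $J$ has a finite left endpoint.

Put $\ell_k=\log^+(1/u(r-k))$ if $r-k\in J$, and $\ell_k=0$ otherwise. Define
\[
\omega_{(s,\bm)}(r;x)=\chi^s(r)\prod_{k\ge0}(1-|\ell_k-m_k|)^+,
\]
and set this weight to zero if $\chi^s(r)=0$. Define $\omega_{(u,\bm)}$ in the same way, using $\chi^u$ and the times $r+k$. For each $r$, finitely many weights are nonzero and their sum is $1$. Let
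\[
\Gamma(t,r;x)=\sum_\nu\omega_\nu(r;x)\Gamma_\nu(t,r).
\]

We claim that if $t,r\in J$ and $\omega_\nu(r;x)\neq0$, then
\begin{equation}\label{green}
|\Gamma_\nu(t,r)w|_t\le Ce^{-2\kappa|t-r|}u(t)^{1+\varrho}u(r)^{\epsilon-1-\alpha}|w|_r.
\end{equation}
By symmetry, let $\nu=(s,\bm)$. Take a shadow $y$ on an interval containing $t$, $r$ and the left endpoint of $J$. By \eqref{past}, and since $u\ge1$ at that endpoint,
\[
|\log^+(1/|Py|_{r-k})-\ell_k|\le\log10\quad\text{for all }k.
\]
Hence $Py\in Y(r,\bm)$.

For $t>r$, Step 1 bounds the left side of \eqref{green} by $C|Py|_t^\theta u(r)^{-\sigma}|w|_r$. We have both $|Py|_t\le\frac43u(t)$ and $|Py|_t\le3Re^{-\lambda(t-r)}$, and \eqref{green} follows.

For $t\le r$, we have $-\Gamma_\nu(t,r)w=(\Id-Q^s)Pw+P'w$. Both terms are bounded by $Cu(t)^\theta u(r)^{-\sigma}|w|_r$. For the first this is Step 1. For the second, use $|P'w|_t\le|w|_r$, $u(r)\le14u(t)$ and $\theta\le\sigma$. Finally, $\sigma\le1+\alpha-2\epsilon$, and $u(r)^\epsilon\le Ce^{-2\kappa(r-t)}$ by \eqref{past}. This proves \eqref{green}.

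Define
\[
Zx(t)=\int_J\Gamma(t,r;x)f(r,x(r))\,dr\quad\text{for }t\in J.
\]
By \eqref{small} and \eqref{green} the integral converges, and
\begin{equation}\label{Z}
|Zx(t)|_t\le CKu(t)^{1+\varrho},\qquad Zx(t)-Zx(s)=\int_s^tf(r,x(r))\,dr.
\end{equation}
The identity holds because $\Gamma(t,r;x)-\Gamma(s,r;x)$ equals $\Id$ for $s\le r<t$ and vanishes otherwise.

\medskip\noindent{\bf Step 3. Comparison of two paths.}
Let $x$ and $x'$ be admissible on $J$ and $J'$. Put $U=\max\{u,u'\}$ and
\[
d_t(v,v')=\frac{|v-v'|_t}{\max\{|v|_t,|v'|_t\}}.
\]
Let $E$ be the set of times at which at least one of the paths is defined and has norm at most $1$. Define $\Delta(t)=d_t(x(t),x'(t))$ on $E\cap J\cap J'$, $\Delta=1$ on the rest of $E$, and $\Delta=0$ off $E$. We claim that for $t\in J\cap J'$,
\begin{equation}\label{diff}
|Zx(t)-Zx'(t)|_t\le CKU(t)^{1+\varrho}\int_\T e^{-\kappa|t-r|}\Delta(r)\,dr.
\end{equation}

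Off $E$ both integrands vanish. Where $\Delta(r)>\frac12$, we estimate them separately by \eqref{green}. So let $r\in E$ and $\Delta(r)\le\frac12$. Then $u(r)$ and $u'(r)$ differ at most by a factor $2$, and $\chi^s$ and $\chi^u$ change by at most $C\Delta(r)$ when $x$ is replaced by $x'$.

Suppose that $\chi^s(r)\neq0$ for both paths. The products in the definition of $\omega_{(s,\bm)}$ are product probability distributions in $\bm$. Their $\ell^1$ distance is therefore at most
\[
2\sum_{k\ge0}\min\{1,|\ell_k-\ell_k'|\}\le4\sum_{k\ge0}\Delta(r-k).
\]
The $k$th term on the right vanishes unless $r-k\in J\cup J'$, and in that case $u(r)^\epsilon\le Ce^{-2\kappa k}$ by \eqref{past}. If $\chi^s(r)=0$ for one path, the stable weights of the other have sum at most $C\Delta(r)$. The unstable weights are treated in the same way. Altogether,
\[
u(r)^\epsilon\sum_\nu|\omega_\nu(r;x)-\omega_\nu(r;x')|\le C\sum_{k\in\Z}e^{-2\kappa|k|}\Delta(r+k).
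\]
Every $\nu$ that contributes here satisfies \eqref{green} for at least one of the paths. Also $|f(r,x(r))-f(r,x'(r))|_r\le CKu(r)^{1+\alpha}\Delta(r)$. So in all cases the two integrands differ by at most
\[
CKU(t)^{1+\varrho}e^{-2\kappa|t-r|}\sum_{k\in\Z}e^{-2\kappa|k|}\Delta(r+k).
\]
Integrating in $r$ gives \eqref{diff}.

\medskip\noindent{\bf Step 4. Solutions are admissible.}
Let $x\neq0$ be a solution for which $J_x=\{t:|x(t)|_t\le R\}$ is nonempty. By \eqref{gron}, $u\ge16$ at the finite endpoints of $J_x$. Put $\delta_0=e^{-2L_1}/10$. We show that for each $[p,q]\subset J_x$ there is $y$ with $|x(t)-y|_t\le\delta_0u(t)$ on $[p,q]$. This implies that $x|_{J_x}$ is admissible.

We use induction on $\lceil q-p\rceil$, the case $q=p$ being trivial. Let $y$ work on $[p,q']$, where $q'=\max\{p,q-1\}$. By \eqref{mono}, \eqref{small} and \eqref{gron},
\[
|x(t)-y|_t\le e^{2L_1}(\delta_0+CK)u(t)\le\tfrac15u(t)\quad\text{for }t\in[p,q].
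\]
The constant path $y$ is admissible on $\{t:|y|_t\le2R\}$, and this interval contains $[p,q]$. Put
\[
z(t)=\int_p^q\Gamma(t,r;y)f(r,x(r))\,dr.
\]
As in \eqref{Z}, the difference $x-z$ is constant on $[p,q]$, and $|z(t)|_t\le CK|y|_t^{1+\varrho}\le\delta_0u(t)$. So the constant $x-z$ works on $[p,q]$, which completes the induction.

By \eqref{Z}, the vector $\mathcal Hx=x(t)-Zx(t)$ does not depend on $t\in J_x$, and
\begin{equation}\label{H}
|\mathcal Hx-x(t)|_t\le CKu(t)^{1+\varrho}\le\tfrac14u(t)\quad\text{for }t\in J_x.
\end{equation}
We also put $\mathcal H0=0$.

\medskip\noindent{\bf Step 5. Surjectivity.}
Let $0<|y|_{t_0}\le\frac12$ for some $t_0$, and let $J=\{t:|y|_t\le R/2\}$. Consider the continuous paths on $J$ with $|x(t)-y|_t\le\frac14|y|_t$. They form a complete metric space for the distance $\sup_J|x(t)-x'(t)|_t/|y|_t$. They are all admissible, and they have norm at least $6$ at the finite endpoints of $J$. By \eqref{Z} and \eqref{diff}, the map $x\mapsto y+Zx$ is a contraction of this space when $K$ is small.

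Its fixed point solves \eqref{NL} on $J$. Extend it to a solution $\mathcal Gy$ on $\T$. The interval on which this solution has norm at most $2$ contains $t_0$, so it lies in $J$. Hence the weights and integrals computed on $J$ agree with those computed on $J_{\mathcal Gy}$. Therefore $\mathcal H\mathcal Gy=y$. We put $\mathcal G0=0$.

\medskip\noindent{\bf Step 6. H\"older estimates.}
Let $x,x'$ be nonzero solutions with $u(t_0),u'(t_0)\le1$. Put $y=\mathcal Hx$, $y'=\mathcal Hx'$ and $\beta=\kappa/(4L_1)$. From \eqref{gron} and $d_t\le2$ we get
\begin{equation}\label{snow}
d_t(x(t),x'(t))\le2e^{\kappa|t-t_0|/2}d_{t_0}(x(t_0),x'(t_0))^\beta,
\end{equation}
and the same holds for the constants $y,y'$.

Define $\Delta$ using the intervals $J_x$ and $J_{x'}$. Then $\Delta(t)\le2d_t(x(t),x'(t))$, so \eqref{diff} and \eqref{snow} give
\begin{equation}\label{hol1}
|y-y'|_{t_0}\le C|x(t_0)-x'(t_0)|_{t_0}^\beta.
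\end{equation}

For the reverse estimate, we claim that for all $t$,
\begin{equation}\label{rev}
\Delta(t)\le2d_t(y,y')+CK\int_\T e^{-\kappa|t-r|}\Delta(r)\,dr.
\end{equation}
For $t\in J_x\cap J_{x'}$ this follows from \eqref{diff} and \eqref{H}. Suppose instead that $t\in E$ and, say, $t\notin J_{x'}$. Then $u(t)\le1$, so $|y|_t\le2$. We have $|y'|_{t_0}\le2$, while $y'$ has norm at least $12$ at the endpoint of $J_{x'}$ between $t_0$ and $t$. Hence $|y'|_t>4$ and $d_t(y,y')\ge\frac12$. This proves \eqref{rev}.

The number $D=\sup_te^{-\kappa|t-t_0|/2}\Delta(t)$ is finite. By \eqref{rev} and \eqref{snow},
\[
D\le4d_{t_0}(y,y')^\beta+CKD.
\]
For small $K$ this gives $\Delta(t_0)\le8d_{t_0}(y,y')^\beta$. With \eqref{H} we conclude that
\begin{equation}\label{hol2}
|x(t_0)-x'(t_0)|_{t_0}\le C|y-y'|_{t_0}^\beta.
\end{equation}
If one of the solutions is zero, \eqref{hol1} and \eqref{hol2} follow from \eqref{H}.

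Finally, let $H_t(v)=\mathcal Hx$, where $x$ is the solution with $x(t)=v$, and let $G_t(y)=(\mathcal Gy)(t)$. Properties (A4) and (A5) hold by construction. Property (A1) follows from \eqref{H}, and (A2) from \eqref{hol1} and \eqref{hol2}. Property (A3) follows from Step 5 and the injectivity contained in \eqref{hol2}. Undoing the scaling and the change of frame gives a $\varrho$-linearization. In the autonomous case every step commutes with time translations, so $H_t$ and $G_t$ do not depend on $t$ in the original frame. \qed

\section{Banach spaces and the spectral threshold}

Now let $X$ be any Banach space and fix $\alpha>0$. Let $\Sigma$ be a union of $N$ disjoint intervals $\pm[\lambda_i,\Lambda_i]$ with $\lambda_i>0$, and define $\varrho^*$ from these intervals by \eqref{rho}. Then $\varrho^*>0$ if and only if \eqref{band} holds. Indeed, if \eqref{band} fails, some pair $(i,i)$ is critical. If it holds, a critical pair has $\Lambda_j>\Lambda_i$, and disjointness gives $\lambda_j>\Lambda_i$.

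\begin{theorem}\label{spec}
\begin{enumerate}
\item[(i)] Suppose that \eqref{band} holds, \eqref{LIN} has spectrum $\Sigma$, and $f$ has order $\alpha$. Then \eqref{NL} has a $\varrho$-linearization for every $\varrho\in(0,\varrho^*)$.
\item[(ii)] Suppose that \eqref{band} fails. Then there is a differential equation \eqref{NL} in $\R^d$, $d\le N+1$, with bounded continuous $A(t)$, spectrum $\Sigma$ and $f$ of order $\alpha$, with the following property. No uniformly bounded family $H_t$ satisfying {\bf(A4)} has $H_0(x)=x+o(\|x\|)$.
\item[(iii)] Suppose that \eqref{band} holds and $\varrho>\varrho^*$. Then there is such an equation with no $\varrho$-linearization.
\end{enumerate}
\end{theorem}

For $\alpha=1$ and a single interval, the equation in (ii) is planar and can be taken quadratic. So the theorem of \cite{DZZ} needs some hypothesis on the linear part beyond the dichotomy, even in the plane.

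\begin{proof}
(i) Use the band splitting with intervals $[\lambda_i-\epsilon,\Lambda_i+\epsilon]$. For small $\epsilon$ its critical pairs are those of $\Sigma$, so its exponent \eqref{rho} tends to $\varrho^*$ as $\epsilon\to0$. Apply Lemmas~\ref{bands} and~\ref{key}.

(ii) and (iii). In both cases $A(t)$ will be diagonal, with at least one coordinate for each interval. For $t\ge1$, let each coefficient take a dense set of values in its interval, each on arbitrarily long time intervals. The spectrum is then $\Sigma$.

If $\varrho^*=\alpha$ in (iii), add $|x_1|^{1+\alpha}$ to the equation for $x_1$. Over unit time, the nonlinear and linear flows then differ by a quantity of exact order $|x_1|^{1+\alpha}$. A $\varrho$-linearization would make this difference $O(\|x\|^{1+\varrho})$, which is impossible.

In the remaining cases there is a critical pair $(i,j)$ with $\lambda_j<(1+\varrho)\Lambda_i$, where in (ii) we take $\varrho=0$ and $i=j$. Reversing time if necessary, we assume that the pair is stable. Let the first two equations be
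\[
x_1'=-a(t)x_1,\qquad x_2'=-b(t)x_2+|x_1|^{1+\alpha},
\]
with $a(t)\in[\lambda_i,\Lambda_i]$ and $b(t)\in[\lambda_j,\Lambda_j]$, and let the others be linear.

We choose times $0=p_0>p_1>\cdots$ and define $(a,b)$ on $[p_n,p_{n-1}]$ as follows. It equals $(\lambda_i,\Lambda_j)$ for the first $n$ units of time. It then equals $(\Lambda_i,\lambda_j)$, apart from transitions of unit length, for so long that
\[
\int_{p_n}^{p_{n-1}}\big((1+\varrho)a-b\big)\,dt\ge0.
\]
Put $E_a=\exp(-\int_{p_n}^0a)$ and $E_b=\exp(-\int_{p_n}^0b)$. Then $E_a^{1+\varrho}\le E_b$.

Fix a small $\delta_1>0$, and take the solution with $x(p_n)=(\delta_1,0,\dots,0)$. It stays in a ball of radius $C\delta_1$, and $x(0)\to0$ as $n\to\infty$. We have $x_1(0)=\delta_1E_a$ and
\[
x_2(0)=\delta_1^{1+\alpha}E_b\int_{p_n}^0\exp\Big(\int_{p_n}^s\big(b-(1+\alpha)a\big)\Big)ds\ge n\delta_1^{1+\alpha}E_b,
\]
because $\Lambda_j\ge(1+\alpha)\lambda_i$.

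On the other hand, $H_0(x(0))=T(0,p_n)H_{p_n}(x(p_n))$, so its second coordinate is at most $CE_b$ in absolute value. Hence, for large $n$,
\[
\|H_0(x(0))-x(0)\|\ge\tfrac12x_2(0),
\]
while
\[
\|x(0)\|^{1+\varrho}\le C\big(E_b+x_2(0)^{1+\varrho}\big).
\]
For $\varrho=0$ the last expression is $O(x_2(0))$, which proves (ii). For $\varrho>0$ it is $o(x_2(0))$, which proves (iii).
\end{proof}

\end{document}
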